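\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheoremstyle{statements}{5pt}{3pt}{\itshape}{0pt}{\scshape}{.}{5pt}{}
\swapnumbers
\theoremstyle{statements}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\tilde{\Lambda}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\md}{\operatorname{mod}}

\begin{document}

\title[Ext-projective modules]{\sc Functorially finite subcategories with \\ infinitely many Ext-projective modules}
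\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Functorially finite subcategories; Ext-projective modules; rigid subcategories; precluster tilting; algebras with radical squared zero; Galois covering; tubular algebras.}

\subjclass[2020]{16G10, 16G20, 16G70, 16E35}

\begin{abstract}
Let $\cC$ be a functorially finite and extension-closed subcategory of the module category of a finite dimensional algebra over an algebraically closed field. A problem going back to Auslander and Smal\o\ asks whether the numbers of indecomposable Ext-projective and Ext-injective modules in $\cC$ are finite and equal. We shall show that the answer is affirmative if the algebra has radical squared zero, and that both numbers can be infinite over an algebra with radical cubed zero and global dimension two. The numbers of modules having only one of the two properties can moreover be prescribed at will. For every $d\ge 2$, we shall also obtain a symmetric algebra with a $d$-precluster tilting subcategory which has no additive generator.
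\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of any characteristic. Let $A$ be a finite dimensional $k$-algebra. Auslander and Smal\o\ discovered that a functorially finite and extension-closed subcategory $\cC$ of $\md A$ has almost split sequences of its own; see \cite{AS1,AS2}. In this relative theory, the Ext-projective and the Ext-injective modules of $\cC$ take the place of the projective and the injective ones. Their work raised the problem whether the numbers of indecomposable modules of these two kinds are always finite and equal; see \cite{AS2}, and \cite{Eno} for a recent discussion. This is known for functorially finite torsion classes; see \cite{AS2,AIR}, for the subcategories attached to cotilting modules; see \cite{AuR}, and for subcategories with finitely many indecomposable modules. The finiteness alone would answer Iyama's question whether a $d$-cluster tilting subcategory with $d\ge 2$ has an additive generator; see \cite{Iya}, since all modules in such a subcategory are Ext-projective. Infinite families of modules without extensions are well known, for instance the preprojective modules over a $2$-representation infinite algebra; see \cite{HIO}. The difficulty is to have approximations on both sides.

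\medskip

Our purpose is to answer this problem in the negative, and to find the Loewy length at which the failure begins. For the positive result, we borrow the gradable covering from Bautista and Liu \cite{BaL}; see also \cite{Yan}. They describe the derived category of an algebra with radical squared zero by passing to a gradable covering, and then, through Koszul duality, to a hereditary category, where extensions occur in only two degrees. One returns to the algebra along a Galois covering whose group is generated by a translation composed with a shift.

\medskip

If $A$ has radical squared zero, we shall lift $\cC$ to the gradable covering. There, the Ext-projective modules become rigid representations of a finite acyclic quiver, while relative resolutions move off to infinity. It follows that the two numbers are finite and equal; see (\ref{rsz}).

\medskip

For the counterexamples, we shall use the hereditary category of coherent sheaves on a tubular weighted projective line, and $A$ will be the $d$-th tensor power of its canonical algebra. Extensions between the tensor powers of two bundles of different slopes occur only in degrees $0$ and $d$. The main step is to show that the functors represented by the $A$-modules of bounded dimension become exact on some subinterval of any given interval of slopes; see (\ref{exact}). Nesting these intervals, we shall obtain, for $d\ge 2$, a functorially finite subcategory with infinitely many indecomposable modules, all of them Ext-projective and Ext-injective; see (\ref{Main-1}). A covering defined by a shifted translation turns it into a $d$-precluster tilting subcategory, in the sense of Iyama and Solberg \cite{IyS}, over a symmetric algebra; see (\ref{Main-2}).

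\medskip

We shall then produce a sequence of modules whose first extensions and their products are those of the simple modules over an infinite gradable quiver with radical squared zero. This leads, for any $p,q\ge 0$, to a subcategory with exactly $p$ indecomposable Ext-projective modules which are not Ext-injective, and exactly $q$ the other way round. The algebra can be chosen with three simple modules, radical cubed zero and global dimension two; see (\ref{Main-3}). In all our examples, both total numbers are countably infinite. We do not decide whether they can differ when one of them is finite, nor do we settle Iyama's question.

\medskip

Several other ideas are adapted from earlier work. The power series argument in Section 2 follows Wilson \cite{Wil}. Lemma \ref{vanishing} is a uniform version of Serre's vanishing theorem \cite{Ser}; the device of applying that theorem after moving a rational slope to infinity is used for abelian varieties by Jiang and Pareschi \cite{JiP}. Approaching a slope from both sides is familiar from the study of large modules over tubular algebras; see \cite{ReR}. Tensor products serve to create gaps between extension groups in \cite{HIO}, and the reduction to three simple modules is a form of a construction of Neeman, Ranicki and Schofield \cite{NRS}.

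\section{Preliminaries}

\noindent In this section, we fix our terminology and state the known results on which the proofs depend. Algebras and their modules are finite dimensional unless the context says otherwise, modules are left modules, and $D=\Hom_k(-,k)$. Indecomposable modules are counted up to isomorphism.

\subsection{\sc Subcategories.} A subcategory $\cC$ of $\md A$ is assumed to be full and closed under isomorphisms, finite direct sums and direct summands. The smallest one containing a set $\cX$ of modules is written as $\add\cX$. A morphism $M\to C$ with $C\in\cC$ is a {\it left $\cC$-approximation} if every morphism from $M$ to a module in $\cC$ factors through it. {\it Right $\cC$-approximations} are defined dually, and $\cC$ is {\it functorially finite} if every module has approximations of both kinds. This holds for $\add M$, for any module $M$, and it passes from $\cC$ to $\add(\cC\cup\{M\})$. It is also transitive. In particular, let $A\to A'$ be an algebra homomorphism whose restriction functor is fully faithful. Since this functor has both adjoints, it sends functorially finite subcategories of $\md A'$ to functorially finite subcategories of $\md A$.

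\medskip

Suppose that $\cC$ is closed under extensions. A module $X\in\cC$ is {\it Ext-projective} if $\Ext^1_A(X,\cC)=0$, and {\it Ext-injective} if $\Ext^1_A(\cC,X)=0$. Given $d\ge 2$, a subcategory $\cC$ is {\it $d$-rigid} if $\Ext^i_A(\cC,\cC)=0$ for $0<i<d$. Such a subcategory is closed under extensions, and all its modules are Ext-projective and Ext-injective. It is {\it $d$-precluster tilting} if, in addition, it is functorially finite, contains $A$ and $DA$, and is stable under $\tau_d=D{\rm Tr}\,\Omega^{d-1}$ and $\tau_d^-={\rm Tr}D\,\Omega^{1-d}$; see \cite{IyS}.

\subsection{\sc Tensor products.} The symbol $\otimes$ always means the tensor product over $k$. If $X_i,Y_i$ are modules over an algebra $B$, then the K\"unneth formula reads
$$\Ext^*_{B^{\otimes d}}(X_1\otimes\cdots\otimes X_d,\,Y_1\otimes\cdots\otimes Y_d)\cong \Ext^*_B(X_1,Y_1)\otimes\cdots\otimes\Ext^*_B(X_d,Y_d).$$
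It respects Yoneda products up to sign. Restriction to the tensor factors of $B^{\otimes d}$ shows that indecomposable modules $X_i$ are determined by $X_1\otimes\cdots\otimes X_d$.

\subsection{\sc Hereditary algebras.} Let $H$ be a hereditary algebra with $n$ simple modules, and let $N_1,\ldots,N_r$ be non-isomorphic indecomposable modules with $\Ext^1_H(N_a,N_b)=0$ for all $a,b$. Then $r\le n$, and the matrix $(\dim\Hom_H(N_a,N_b))$ is unitriangular for a suitable ordering; see \cite{Bon} and \cite[Section 4]{HaR}.

\subsection{\sc Gradable coverings.} Let $\La=kQ/(kQ^+)^2$, where $Q$ is a finite quiver and $kQ^+$ is the arrow ideal. The gradable quiver $Q^{\Z}$ has vertex set $Q_0\times\Z$, and an arrow $(a,n)\to(b,n+1)$ for each arrow $a\to b$ of $Q$; see \cite[Section 1]{BaL}. Put $\tLa=kQ^{\Z}/(k(Q^{\Z})^+)^2$. The $\tLa$-modules are the $\Z$-graded $\La$-modules, and the push-down functor forgets the grading. Writing $\rho$ for the translation which raises degrees by one, we have
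$$\Ext^i_{\La}(X,Y)\cong{\textstyle\bigoplus}_{n\in\Z}\,\Ext^i_{\tLa}(X,\rho^nY),\qquad i\ge 0.$$
An indecomposable graded module remains indecomposable over $\La$, and it is determined by its push-down up to a power of $\rho$; see \cite{GoG}.

\medskip

Choosing a complement of the radical, one sees that every $\La$-module has a grading for which it is generated in degree $0$. In the same way, an indecomposable graded module is generated in a single degree $n$, and hence, it is supported in degrees $n$ and $n+1$. The modules supported in degrees $0$ and $1$ form an extension-closed subcategory. This is the module category of a hereditary algebra with $2|Q_0|$ simple modules, namely the path algebra of the separated quiver of $Q$.

\subsection{\sc Sheaves.} Let $\cH$ be the category of coherent sheaves on a weighted projective line of weight type $(2,2,2,2)$. We refer to \cite{GeL} for its definition. Its coordinate algebra $S$ is commutative, finitely generated, and graded by an abelian group $\mathbb L$ with canonical element $\vec c$. The line bundles are the $\cO(\vec x)$ with $\vec x\in\mathbb L$, and $\Hom(\cO(\vec x),\cO(\vec y))=S_{\vec y-\vec x}$. We abbreviate $X(n\vec c\,)$ to $X(n)$. The degree is normalized by $\deg\cO(1)=2$, and the {\it slope} of a non-zero sheaf is $\mu X=\deg X/\rk X\in\Q\cup\{\infty\}$. Put
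$$\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).$$
A sheaf $X$ is {\it exceptional} if $\End(X)=k$ and $\Ext^1(X,X)=0$. We call it {\it primitive} if, moreover, its rank and degree are coprime. The following facts are taken from \cite{GeL,LM1,LM2}; compare \cite[Chapter 5]{Rin}.

\begin{enumerate}[(H1)]

\item The category $\cH$ is Hom-finite, noetherian and hereditary. It has an auto-equivalence $\tau$ preserving rank and degree, such that $\tau^2\cong{\rm id}$ and $\Ext^1(X,Y)\cong D\Hom(Y,\tau X)$. Subsheaves and extensions of vector bundles are vector bundles. The vector bundles admit an exact duality $X\mapsto X^\vee$, which preserves the rank and changes the sign of the degree.

\item If $X,Y$ are indecomposable with $\mu X<\mu Y$, then $\Hom(Y,X)=0$ and $\Ext^1(X,Y)=0$.

\item For all sheaves $X,Y$, one has $\langle X,X\rangle\ge 0$ and
$$\langle X,Y\rangle+\langle X,\tau Y\rangle=\rk X\,\deg Y-\deg X\,\rk Y.$$

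\item A simple sheaf $F$ has rank $0$ and satisfies $F(1)\cong F$. Either $\tau F\cong F$ and $\deg F=2$, or $F$ is exceptional and $\deg F=1$; both cases occur. For any sheaf $X$, there is an epimorphism $X(-1)^2\to X$, and $\deg X(1)=\deg X+2\rk X$.

\item The bundle $T=\bigoplus_{0\le\vec x\le\vec c}\,\cO(\vec x)$ is tilting. Its indecomposable summands have slopes $0,1,2$, and $T^\vee\cong T(-1)$. The canonical algebra $B=\End(T)^{\rm op}$ has global dimension two, and ${\bf R}\!\Hom(T,-):D^b(\cH)\to D^b(\md B)$ is a triangle-equivalence.

\item Define the {\it phase} of $X[n]$, for $X\in\cH$ indecomposable, to be $(n,\mu X)$, and order the set $\Z\times(\Q\cup\{\infty\})$ of phases lexicographically. For each $q\in\Q$, there is a triangle auto-equivalence $\Phi_q$ of $D^b(\cH)$ which acts on $(\deg,\rk)$ by a matrix in ${\rm SL}_2(\Z)$, and on the phases by an increasing bijection sending $(0,\infty)$ to $(0,q)$.

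\end{enumerate}

\medskip

Applying $\Phi_q$ to an exceptional simple sheaf, we find a primitive bundle of any rational slope $q$. By an {\it interval} we mean a set $J=\{q\in\Q\mid a<q<b\}$, written $(a,b)$, where $a\in\Q$ and $a<b\in\Q\cup\{\infty\}$. Let $\cH_J$ be the category of bundles whose indecomposable summands have slopes in $J$. It is closed under extensions by (H2). An {\it exact sequence in $\cH_J$} is a short exact sequence of sheaves with all terms in $\cH_J$. By (H2) and (H5), the functor $\Hom(T,-)$ is exact and fully faithful on $\cH_{(2,\infty)}$, and it preserves all extension groups there. We shall thereby regard the bundles in $\cH_{(2,\infty)}$ as $B$-modules.

\section{Subcategories over an algebra with radical squared zero}

\noindent In this section, $\La=kQ/(kQ^+)^2$ with $Q$ a finite quiver, and $\cC$ is a functorially finite and extension-closed subcategory of $\md\La$. We shall compare its Ext-projective and Ext-injective modules on the gradable covering. For graded modules $X,Y$, consider the Laurent polynomial
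$$h(X,Y)={\textstyle\sum}_{n\in\Z}\,\dim\Hom_{\tLa}(X,\rho^nY)\,t^n,$$
and observe that $h(\rho X,Y)=t\,h(X,Y)$.

\begin{Lemma}\label{bound}
Let $N_1,\ldots,N_r$ be non-isomorphic indecomposable $\La$-modules, graded so as to be generated in degree $0$. If $\Ext^1_\La(N_a,N_b)=0$ for all $a,b$, then $r\le 2|Q_0|$, and the matrix $(h(N_a,N_b))$ has non-zero determinant.
\end{Lemma}

\noindent{\it Proof.} By Subsection 1.4, the $N_a$ are modules without extensions over the path algebra $H$ of the separated quiver. Thus $r\le 2|Q_0|$, and $C_0=(\dim\Hom_H(N_a,N_b))$ has determinant $1$. Since $N_a$ is generated in degree $0$, a non-zero morphism $N_a\to\rho^nN_b$ exists only for $n=0,-1$. The given matrix is therefore of the form $C_0+t^{-1}C_1$ with $C_1$ an integer matrix. Its determinant is a polynomial in $t^{-1}$ with constant term $1$. This proves the lemma.

\medskip

Let $\tC$ be the category of graded modules whose push-down lies in $\cC$. It is closed under extensions, and a module in $\tC$ is Ext-projective or Ext-injective exactly when its push-down is so in $\cC$. Every graded module $M$ has a left $\tC$-approximation. Indeed, take a left $\cC$-approximation $f:M\to C$ and grade $C$. The finitely many non-zero homogeneous components $M\to\rho^nC$ of $f$ then form a left $\tC$-approximation.

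\begin{Lemma}\label{resolution}
Let $X\in\tC$ be supported in degrees $\ge n$. There exist exact sequences
$$0\to K\to P\to X\to 0\quad\mbox{and}\quad 0\to X'\to P'\to K\to 0$$
with terms in $\tC$, where $P,P'$ are Ext-projective and supported in degrees $\ge n$, while $X'$ is supported in degrees $\ge n+1$.
\end{Lemma}

\noindent{\it Proof.} Let $F\to X$ be a graded projective cover. Its kernel $L$ is supported in degrees $\ge n+1$. Choose a left minimal left $\tC$-approximation $u:L\to K$. Each indecomposable summand of $K$ receives a non-zero morphism from $L$ and occupies at most two adjacent degrees. Hence, $K$ is supported in degrees $\ge n$. Pushing out along $u$, we obtain an exact sequence $0\to K\to P\to X\to 0$, where $P\in\tC$ is supported in degrees $\ge n$.

Let $C\in\tC$. We recall Wakamatsu's argument that
$$u^*:\Ext^1_{\tLa}(K,C)\to\Ext^1_{\tLa}(L,C)$$
is injective. If $0\to C\to E\to K\to 0$ lies in the kernel, then $u$ lifts to $E\in\tC$, and the lifting factors through $u$. By the minimality of $u$, the resulting composite $K\to E\to K$ is an automorphism. Thus the sequence splits.

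Since $u$ is an approximation, the connecting map $\Hom_{\tLa}(K,C)\to\Ext^1_{\tLa}(X,C)$ is surjective. Therefore, $\Ext^1_{\tLa}(P,C)$ embeds in $\Ext^1_{\tLa}(K,C)$, and hence, in $\Ext^1_{\tLa}(L,C)$. This embedding factors through $\Ext^1_{\tLa}(F,C)=0$. So $P$ is Ext-projective.

The same construction for $K$ yields an exact sequence $0\to K'\to P''\to K\to 0$ with terms in $\tC$ supported in degrees $\ge n$, where $P''$ is Ext-projective. Write $K'=X'\oplus C$, where $X'$ is supported in degrees $\ge n+1$, and $C$ in degrees $\le n+1$. The syzygy of $L$ is supported in degrees $\ge n+2$. Thus $\Ext^1_{\tLa}(L,C)=0$, and consequently, $\Ext^1_{\tLa}(K,C)=0$. We may therefore split off $C$ from both $K'$ and $P''$, which gives the second sequence. This proves the lemma.

\medskip

We can now give the positive half of our answer.

\begin{Theo}\label{rsz}
Let $\La=kQ/(kQ^+)^2$ with $Q$ a finite quiver, and let $\cC$ be a functorially finite and extension-closed subcategory of $\md\La$. The numbers of indecomposable Ext-projective and Ext-injective modules in $\cC$ are equal, and they do not exceed $2|Q_0|$.
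\end{Theo}

\noindent{\it Proof.} The bound follows from Lemma \ref{bound}. Let $P_1,\ldots,P_p$ and $I_1,\ldots,I_q$ be the indecomposable Ext-projective and Ext-injective modules, all generated in degree $0$. For $X\in\tC$, put $v(X)=(h(X,I_1),\ldots,h(X,I_q))$. Then $v$ is additive on exact sequences with terms in $\tC$. If $X$ is supported in degrees $\ge n$, then the entries of $v(X)$ lie in $t^{n-1}\Z[t]$, and Lemma \ref{resolution} gives
$$v(X)=v(P)-v(P')+v(X').$$
Here $P$ and $P'$ are direct sums of modules $\rho^jP_c$ with $j\ge n$. Iterating this equation and passing to the $t$-adic limit, we express $v(X)$ as a linear combination of $v(P_1),\ldots,v(P_p)$ over $\Q(\!(t)\!)$. On the other hand, $v(I_1),\ldots,v(I_q)$ are linearly independent over this field by Lemma \ref{bound}. Hence $q\le p$. The same inequality for the subcategory $D\cC$ of $\md\La^{\rm op}$ reads $p\le q$. This proves the theorem.

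\section{Exactness on intervals of slopes}

\noindent In this section, we fix an integer $d\ge 2$ and put $A=B^{\otimes d}$, where $B$ is the canonical algebra in (H5). Our goal is a criterion for a family of tensor products of bundles to be functorially finite in $\md A$. We begin with two facts about $\cH$, the first of which is standard in tilting theory.

\begin{Lemma}\label{tilting}
Let $X$ be a vector bundle, and let $n$ be an integer.
\begin{enumerate}[$(1)$]
\item If all indecomposable summands of $X$ have slope $>2n+2$, then there exists an exact sequence $0\to T_1\to T_0\to X\to 0$ with $T_0,T_1\in\add T(n)$.
\item If all indecomposable summands of $X$ have slope $<2n$, then there exists an exact sequence $0\to X\to T^0\to T^1\to 0$ with $T^0,T^1\in\add T(n)$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} Since $T(n)$ is tilting, a sheaf $Y$ with $\Ext^1(T(n),Y)=0$ has an epimorphic right $\add T(n)$-approximation, whose kernel satisfies the same condition. In the situation of (1), this applies to $X$ by (H2). We obtain exact sequences $0\to K\to T_0\to X\to 0$ and $0\to K'\to T'\to K\to 0$, where $T_0,T'\in\add T(n)$ and $\Ext^1(T(n),K')=0$. As $\cH$ is hereditary, $\Ext^1(K,K')$ is a quotient of $\Ext^1(T_0,K')=0$. Thus $K\in\add T(n)$. Statement (2) follows by applying (1) to $X^\vee$ and $T(n)^\vee\cong T(-n-1)$. This proves the lemma.

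\begin{Lemma}\label{transport}
Let $J\subseteq(2,\infty)$ be an interval. There exist a triangle auto-equivalence $\Phi$ of $D^b(\cH)$ and a number $N_0\in\Q$ with the following properties.
\begin{enumerate}[$(1)$]
\item The object $\Phi^{-1}T$ is a vector bundle.
\item For every interval $I\subseteq(N_0,\infty)$, the functor $\Phi$ restricts to an equivalence $\cH_I\to\cH_{I'}$, where $I'$ is a subinterval of $J$. This equivalence and its inverse preserve exact sequences, primitive bundles and the order of slopes.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} Choose $q'<q$ in $J$, and put $\Phi=\Phi_q$. The phases of indecomposable vector bundles are those strictly between $(-1,\infty)$ and $(0,\infty)$. By (H6), they are mapped bijectively onto the phases strictly between $(-1,q)$ and $(0,q)$. Since $q>2$, the latter include the phases of the summands of $T$, whence (1). They also include $(0,q')$, and we define $(0,N_0)$ to be its preimage. As short exact sequences of sheaves correspond to exact triangles with terms in $\cH$, Statement (2) follows from (H6). This proves the lemma.

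\medskip

By a {\it $d$-functor} we mean a covariant $k$-multilinear functor which assigns a vector space to each $d$-tuple of vector bundles. We call it {\it free} if it is a finite direct sum of functors
$$(X_1,\ldots,X_d)\mapsto\Hom(P_1,X_1)\otimes\cdots\otimes\Hom(P_d,X_d),$$
where the $P_i$ are vector bundles. By Yoneda's Lemma, the morphisms from the displayed functor to a $d$-functor $G$ correspond to the elements of $G(P_1,\ldots,P_d)$. A functor of $d$ variables is said to be {\it exact on $\cH_J$} if it is exact in each variable when all arguments are restricted to $\cH_J$.

\begin{Lemma}\label{vanishing}
Let $G_0,G_1$ be free $d$-functors. There exists an integer $N$ such that the kernel and the cokernel of every morphism $\varphi:G_1\to G_0$ are exact on $\cH_{(N,\infty)}$.
\end{Lemma}

\noindent{\it Proof.} For a $d$-functor $G$, the space
$$\Gamma G={\textstyle\bigoplus}_{\vec x_1,\ldots,\vec x_d\in\mathbb L}\,G(\cO(\vec x_1),\ldots,\cO(\vec x_d))$$
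is a graded module over $S^{\otimes d}$. It is finitely generated if $G$ is free. Indeed, a bundle $P$ is a quotient of a finite sum of line bundles by Lemma \ref{tilting}(1), so that $\bigoplus_{\vec x}\Hom(P,\cO(\vec x))$ embeds in a finitely generated free $S$-module.

The morphisms $G_1\to G_0$ form a finite dimensional vector space $W$. By noetherian induction, it suffices to show that every irreducible closed subset $Z$ of $W$ has a non-empty open subset on which one value of $N$ works. Let $R$ be the coordinate ring of $Z$, and let $\partial_1:G_1\otimes R\to G_0\otimes R$ be the $R$-linear morphism whose specialization at each $\varphi\in Z$ is $\varphi$. Since $S^{\otimes d}\otimes R$ is noetherian, the kernel of $\Gamma\partial_1$ has finitely many homogeneous generators. By Yoneda's Lemma, they define a morphism $\partial_2:G_2\otimes R\to G_1\otimes R$ with $G_2$ free, such that $\partial_1\partial_2=0$ and ${\rm Im}\,\Gamma\partial_2={\rm Ker}\,\Gamma\partial_1$. Continuing, we obtain a complex
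$$G_{d+2}\otimes R\longrightarrow\cdots\longrightarrow G_1\otimes R\longrightarrow G_0\otimes R,$$
with all the $G_j$ free, whose image under $\Gamma$ is exact in degrees $1,\ldots,d+1$. By generic freeness \cite[(14.4)]{Eis}, the cokernel of $\Gamma\partial_1$ becomes free over $R[r^{-1}]$ for some non-zero $r\in R$. As the modules $\Gamma G_j\otimes R$ are free over $R$, this exactness persists under specialization at any $\varphi\in Z$ with $r(\varphi)\ne 0$.

Let $N$ be an upper bound for the slopes of the indecomposable summands of the bundles defining $G_0,\ldots,G_{d+2}$. By (H2), these functors are exact on $\cH_{(N,\infty)}$. Fix $\varphi\in Z$ with $r(\varphi)\ne 0$, and denote by ${\rm H}_j$ the homology functors of the specialized complex. An exact sequence in $\cH_{(N,\infty)}$ in one variable induces a long exact sequence of the ${\rm H}_j$.

Let $0\le e\le d$, and let $X_1,\ldots,X_d\in\cH_{(N,\infty)}$ be such that the $X_i$ with $i>e$ are sums of line bundles. We claim that
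$${\rm H}_j(X_1,\ldots,X_d)=0,\quad\mbox{for }1\le j\le d+1-e.$$
The case $e=0$ has been established above. If $e>0$, then Lemma \ref{tilting}(2) provides an exact sequence $0\to X_e\to T^0\to T^1\to 0$ in $\cH_{(N,\infty)}$, where $T^0,T^1$ are sums of line bundles. The claim follows by induction from the exact sequence
$${\rm H}_{j+1}(\ldots,T^1,\ldots)\longrightarrow{\rm H}_j(\ldots,X_e,\ldots)\longrightarrow{\rm H}_j(\ldots,T^0,\ldots).$$
Taking $e=d$, we see that ${\rm H}_1$ vanishes on $\cH_{(N,\infty)}$. Hence, ${\rm Coker}\,\varphi={\rm H}_0$ is exact there. By the Snake Lemma, so is ${\rm Im}\,\varphi$, and then so is ${\rm Ker}\,\varphi$. This proves the lemma.

\medskip

The next statement carries this over to $A$-modules and to an arbitrary interval.

\begin{Prop}\label{exact}
Let $J\subseteq(2,\infty)$ be an interval, and let $m\ge 1$. There exists an interval $I\subseteq J$ such that the functors
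$$\Hom_A(M,\,X_1\otimes\cdots\otimes X_d)\quad\mbox{and}\quad\Hom_A(X_1\otimes\cdots\otimes X_d,\,M)$$
of $X_1,\ldots,X_d$ are exact on $\cH_I$, for every $A$-module $M$ with $\dim M\le m$.
\end{Prop}

\noindent{\it Proof.} Take $\Phi$ and $N_0$ as in Lemma \ref{transport}, and put $P=\Phi^{-1}T$. The $d$-functor
$$G(Y_1,\ldots,Y_d)=\Hom(P,Y_1)\otimes\cdots\otimes\Hom(P,Y_d)$$
is free, and $A$ acts on it through the isomorphism $\End(P)\cong\End(T)$. For $Y_i\in\cH_{(N_0,\infty)}$, its value is naturally the $A$-module $\Phi Y_1\otimes\cdots\otimes\Phi Y_d$.

Put $s=m\dim A$. If $\dim M\le m$, then both $M$ and the right module $DM$ are cokernels of endomorphisms of a free module of rank $s$. Therefore, $\Hom_A(M,G)$ is the kernel of a morphism $G^s\to G^s$, while $D\Hom_A(G,M)\cong DM\otimes_AG$ is the cokernel of such a morphism. By Lemma \ref{vanishing}, these functors are exact on $\cH_{(N,\infty)}$ for some $N\ge N_0$ independent of $M$. It remains to define $I$ by $\Phi(\cH_{(N,\infty)})=\cH_I$. This proves the proposition.

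\medskip

Next, we shall cover and envelop a whole interval of bundles by two exceptional ones.

\begin{Lemma}\label{cover}
Let $I\subseteq(2,\infty)$ be an interval. There exist an interval $J\subseteq I$ and primitive bundles $U,V\in\cH_I$, with $\mu U<q<\mu V$ for all $q\in J$, such that every $X\in\cH_J$ admits exact sequences in $\cH_I$ of the form
$$0\to K\to U^r\to X\to 0\quad\mbox{and}\quad 0\to X\to V^s\to L\to 0.$$
\end{Lemma}

\noindent{\it Proof.} By Lemma \ref{transport}, we may assume that $I=(N,\infty)$. Let $E$ be a primitive bundle of slope $1/3$, hence of rank $3$. We claim that $\Hom(E,F)\ne 0$ for every simple sheaf $F$. By (H2) and (H3), we have
$$\dim\Hom(E,F)+\dim\Hom(E,\tau F)=3\deg F.$$
Suppose that $\Hom(E,F)=0$. Then $\tau F\not\cong F$, so $F$ is exceptional of degree $1$. Thus $\langle E,F\rangle=0$, and $\langle F,E\rangle=-\dim\Hom(E,\tau F)=-3$. This gives $\langle E\oplus F,E\oplus F\rangle=-1$, contrary to (H3).

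Let $T_m$ be the sum of the images of the morphisms $E(-m)\to T$. By (H4), the $T_m$ form an ascending chain, which becomes stationary at some subsheaf $T_\infty$. If $T_\infty\ne T$, then there is an exact sequence $0\to T'\to T\to F\to 0$ with $F$ simple and $T_\infty\subseteq T'$. For large $m$, we have $\Ext^1(E(-m),T')=0$ by (H2), whereas $\Hom(E(-m),F)\cong\Hom(E,F)\ne 0$. Hence, some morphism $E(-m)\to T$ does not factor through $T'$, which is absurd. Thus $T_\infty=T$. Replacing $E$ by a suitable $E(-m)$, which is again primitive, we obtain an exact sequence of bundles and its dual:
$$0\to K_0\to E^{c}\to T\to 0,\qquad 0\to T(-1)\to(E^\vee)^{c}\to K_0^\vee\to 0.$$

Twist the first sequence by $a$ and the second by $a+3$, where $a$ is so large that all terms lie in $\cH_I$. Put $U=E(a)$, $V=E^\vee(a+3)$ and $J=(2a+2,2a+4)$. By (H2), $\mu U\le 2a$ and $\mu V\ge 2a+6$. Let $X\in\cH_J$. By Lemma \ref{tilting}(1), there is an epimorphism $T_0\to X$ whose domain and kernel lie in $\add T(a)$. The first sequence provides an epimorphism $U^r\to T_0$ with kernel in $\cH_I$. Since $\cH_I$ is closed under extensions, the kernel of the composite lies in $\cH_I$. The monomorphism $X\to V^s$ is obtained dually, from Lemma \ref{tilting}(2) with $n=a+2$. This proves the lemma.

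\medskip

We now apply the last two statements alternately. Put $J_0=(2,\infty)$. Given $J_{n-1}$, choose $I_n\subseteq J_{n-1}$ by Proposition \ref{exact} with $m=n$. Then choose $J_n\subseteq I_n$ and $U_n,V_n\in\cH_{I_n}$ by Lemma \ref{cover}. We shall call $(I_n,J_n,U_n,V_n)_{n\ge 1}$ a {\it nested system} for $A$. By construction,
$$2<\mu U_1<\mu U_2<\cdots<\mu V_2<\mu V_1,$$
and $U_l,V_l\in\cH_{J_n}$ whenever $l>n$. Since $\tau$ preserves slopes, replacing some of the $U_n$ by $\tau U_n$ yields again a nested system.

\begin{Prop}\label{criterion}
Let $(I_n,J_n,U_n,V_n)_{n\ge 1}$ be a nested system for $A$, and let $\cX$ be a set of $A$-modules containing all the $U_n^{\otimes d}$ and $V_n^{\otimes d}$. Suppose, for each $n$, that all but finitely many members of $\cX$ are of the form $X_1\otimes\cdots\otimes X_d$ with $X_1,\ldots,X_d\in\cH_{J_n}$. Then $\add\cX$ is functorially finite in $\md A$.
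\end{Prop}

\noindent{\it Proof.} Let $M$ be an $A$-module, and choose $n\ge 1$ with $\dim M\le n$. Consider $X=X_1\otimes\cdots\otimes X_d$ with $X_i\in\cH_{J_n}$. There are exact sequences $0\to K_i\to U_n^{r_i}\to X_i\to 0$ in $\cH_{I_n}$. Using the exactness on $\cH_{I_n}$ for one variable after another, we see that
$$\Hom_A(M,\,U_n^{r_1}\otimes\cdots\otimes U_n^{r_d})\longrightarrow\Hom_A(M,X)$$
is surjective. Thus, every morphism $M\to X$ factors through a module in $\add U_n^{\otimes d}$. Dually, every morphism $X\to M$ factors through a module in $\add V_n^{\otimes d}$.

Let $C$ be the direct sum of $U_n^{\otimes d}$, $V_n^{\otimes d}$ and the finitely many members of $\cX$ which are not of the above form. Then the left and the right $\add C$-approximations of $M$ are also $\add\cX$-approximations. This proves the proposition.

\section{Rigid subcategories without additive generator}

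\noindent We keep the integer $d\ge 2$ and the algebra $A=B^{\otimes d}$, and fix a nested system for $A$. Let $\cE$ be the set of the bundles $U_n,\tau U_n,V_n,\tau V_n$ with $n\ge 1$. We shall show that their tensor powers answer the finiteness problem, and then push them down to a symmetric algebra.

\begin{Lemma}\label{gap}
If $X,Y\in\cE$, then $\Ext^i_A(X^{\otimes d},Y^{\otimes d})=0$ for $i\ne 0,d$.
\end{Lemma}

\noindent{\it Proof.} By the K\"unneth formula, it suffices to show that one of $\Hom(X,Y)$ and $\Ext^1(X,Y)$ vanishes. This follows from (H2) if the slopes differ. Otherwise, $Y\cong X$ or $Y\cong\tau X$, and we have $\Hom(X,\tau X)\cong D\Ext^1(X,X)=0$. This proves the lemma.

\begin{Theo}\label{Main-1}
Let $A=B^{\otimes d}$, where $d\ge 2$ and $B$ is a canonical algebra of type $(2,2,2,2)$. The subcategory $\cC=\add\{X^{\otimes d}\mid X\in\cE\}$ of $\md A$ has the following properties.
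\begin{enumerate}[$(1)$]
\item It is functorially finite and $d$-rigid, and in particular, closed under extensions.
\item It contains infinitely many indecomposable modules, all of which are Ext-projective and Ext-injective.
\item It contains only finitely many indecomposable modules of each dimension.
\end{enumerate}
\end{Theo}

\noindent{\it Proof.} Statement (1) follows from Proposition \ref{criterion} and Lemma \ref{gap}. The modules $X^{\otimes d}$ have endomorphism algebra $k$, and those given by bundles of different slopes are not isomorphic. Together with the rigidity, this gives (2). Finally, the rank and the degree of $X$ are determined by its dimension vector as a $B$-module. Since $\cE$ contains at most two bundles of each slope, Statement (3) follows. This proves the theorem.

\medskip

\noindent{\sc Remark.} By (2) and (3), the analogue of the second Brauer-Thrall conjecture fails for functorially finite and extension-closed subcategories.

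\medskip

Let $\Sigma=A\ltimes DA$ be the trivial extension of $A$, which is a symmetric algebra. We view $A$-modules as $\Sigma$-modules through the projection $\Sigma\to A$. The repetitive category $\hat A$ is a Galois covering of $\Sigma$, with group generated by its Nakayama automorphism $\nu$. Since $A$ has finite global dimension, Happel's theorem identifies the stable module category of $\hat A$ with $D^b(\md A)$, compatibly with the inclusions of $\md A$; see \cite[Chapter II]{Hap}. The push-down thus becomes a triangle functor $\pi:D^b(\md A)\to\underline{\md}\,\Sigma$, which sends an $A$-module to itself and satisfies $\pi\nu\cong\pi$ and
$$\underline{\Hom}_{\,\Sigma}(\pi M,\pi N)\cong{\textstyle\bigoplus}_{j\in\Z}\,\Hom_{D^b(\md A)}(M,\nu^jN).$$

Let $\mathbb S=DA\otimes^{\bf L}_A-$ be the Serre functor. The Auslander-Reiten translation of $D^b(\md A)$ is given on indecomposable objects both by $\mathbb S[-1]$ and by $\nu[-2]$. Moreover, $\mathbb S$ acts on a tensor product factor by factor, and the Serre functor of $D^b(\cH)$ is $\tau[1]$. Hence, $\nu$ acts on our modules as a shifted translation:
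$$\nu(X^{\otimes d})\cong(\tau X)^{\otimes d}[d+1],\quad\mbox{for }X\in\cE.\eqno{(*)}$$
As in \cite[Section 4]{BaL}, this confines the extensions over $\Sigma$ to two residue classes of degrees.

\begin{Theo}\label{Main-2}
Let $\Sigma$ be the trivial extension of $B^{\otimes d}$, where $d\ge 2$ and $B$ is a canonical algebra of type $(2,2,2,2)$. Then
$$\mathcal D=\add\left(\{\Sigma\}\cup\{X^{\otimes d}\mid X\in\cE\}\right)$$
is a $d$-precluster tilting subcategory of $\md\Sigma$ without additive generator.
\end{Theo}

\noindent{\it Proof.} By Theorem \ref{Main-1} and Subsection 1.1, $\mathcal D$ is functorially finite and has infinitely many indecomposable modules. It contains $\Sigma\cong D\Sigma$. For $X,Y\in\cE$ and $i\ge 1$, we deduce from $(*)$ that
$$\Ext^i_\Sigma(X^{\otimes d},Y^{\otimes d})\cong{\textstyle\bigoplus}_{j\in\Z}\,\Ext_A^{\,i+j(d+1)}(X^{\otimes d},(\tau^jY)^{\otimes d}).$$
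By Lemma \ref{gap}, this vanishes unless $i\equiv 0,d\pmod{d+1}$. Therefore, $\mathcal D$ is $d$-rigid.

Since $\Sigma$ is symmetric, $\tau_d$ and $\tau_d^-$ act on its stable category as $[-d-1]$ and $[d+1]$. Applying $\pi$ to $(*)$ and using $\tau^2X\cong X$, we see that both of them send $X^{\otimes d}$ to $(\tau X)^{\otimes d}$, up to projective summands. Thus $\mathcal D$ is stable under $\tau_d$ and $\tau_d^-$. This proves the theorem.

\section{Prescribing Ext-projective and Ext-injective modules}

\noindent In this section, we take $d=2$, so that $A=B\otimes B$. In the preceding examples, the Ext-projective and the Ext-injective modules coincide. We shall now break this symmetry, and then show that Theorem \ref{rsz} does not extend to algebras with radical cubed zero.

\begin{Lemma}\label{chain}
There exist a nested system $(I_n,J_n,U_n,V_n)_{n\ge 1}$ for $A$ and exceptional bundles $X_0,X_1,X_2,\ldots$ of strictly increasing slopes such that $X_0=U_1$, every $U_n$ occurs among the $X_i$, and
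$$\Ext^1(X_{i+1},X_i)\cong k,\quad\Hom(X_i,X_{i+1})=0,\quad\mbox{for all }i\ge 0.$$
\end{Lemma}

\noindent{\it Proof.} Start with any nested system. For each $n$, list the rational numbers from $\mu U_n$ to $\mu U_{n+1}$ whose denominators are at most $\max\{\rk U_n,\rk U_{n+1}\}$. Joining these Farey sequences, we obtain reduced fractions $a_0/b_0<a_1/b_1<\cdots$ with $a_{i+1}b_i-a_ib_{i+1}=1$. Choose a primitive bundle $E_i$ of slope $a_i/b_i$, taking $E_i=U_n$ if this slope is $\mu U_n$.

Put $X_0=E_0$, and suppose that $X_i\in\{E_i,\tau E_i\}$ has been chosen. By (H2) and (H3),
$$\dim\Hom(X_i,E_{i+1})+\dim\Hom(X_i,\tau E_{i+1})=1.$$
We may thus choose $X_{i+1}\in\{E_{i+1},\tau E_{i+1}\}$ such that $\Hom(X_i,X_{i+1})=0$ and $\Hom(X_i,\tau X_{i+1})\cong k$. The last space is dual to $\Ext^1(X_{i+1},X_i)$. Finally, we replace $U_n$ by $\tau U_n$ whenever the latter has been chosen. This proves the lemma.

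\medskip

Fix such data. For $i\ge 0$, let $0\to X_i\to Y_i\to X_{i+1}\to 0$ be a non-split exact sequence. Its end terms have endomorphism algebra $k$ and admit no non-zero morphism to each other. Hence, $\End(Y_i)=k$, and we have $\mu X_i<\mu Y_i<\mu X_{i+1}$. Define $A$-modules
$$Z_{2i}=X_i\otimes X_i,\quad Z_{2i+1}=X_{i+1}\otimes X_i,\quad W_{2i}=Y_i\otimes X_i,\quad W_{2i+1}=X_{i+1}\otimes Y_i.$$
These modules and the $V_n\otimes V_n$ are indecomposable and pairwise non-isomorphic, and there are exact sequences
$$\xi_j:\quad 0\longrightarrow Z_j\longrightarrow W_j\longrightarrow Z_{j+1}\longrightarrow 0,\qquad j\ge 0.$$

The next lemma says that, in degrees one and two, the $\xi_j$ multiply like the arrows of the gradable quiver $\cdots\to 2\to 1\to 0$. As Koszul duality suggests, the $Z_j$ and the $W_j$ will then behave like the simple and the projective-injective modules over this quiver with radical squared zero.

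\begin{Lemma}\label{Yoneda}
Let $j,l\ge 0$ and $n\ge 1$.
\begin{enumerate}[$(1)$]
\item The space $\Ext^1_A(Z_l,Z_j)$ has basis $\xi_j$ if $l=j+1$, and it is zero otherwise. Moreover, $\xi_j\xi_{j+1}\ne 0$ in $\Ext^2_A(Z_{j+2},Z_j)$.
\item $\Ext^1_A(Z_l,W_j)=0=\Ext^1_A(W_j,Z_l)$.
\item $\Ext^1_A(Z_l,V_n\otimes V_n)=0=\Ext^1_A(V_n\otimes V_n,Z_l)$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} (1) The graded space $\Ext^*(X_a,X_b)$ is concentrated in degree $0$ if $a\le b$, and in degree $1$ if $a>b$. Hence, $\Ext^*_A(Z_l,Z_j)$ is concentrated in degree $0$ if $l\le j$, and in degree $2$ if $l\ge j+2$. If $l=j+1$, then one tensor factor is unchanged, and the K\"unneth formula gives the basis $\xi_j$. The classes $\xi_j$ and $\xi_{j+1}$ come from different tensor factors. Up to sign, their product is thus the tensor product of two non-zero classes.

(2) Consider the exact sequence
$$\begin{array}{l}\Hom_A(Z_l,Z_{j+1})\to\Ext^1_A(Z_l,Z_j)\to\Ext^1_A(Z_l,W_j)\\[3pt]
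\hspace{110pt}\to\Ext^1_A(Z_l,Z_{j+1})\to\Ext^2_A(Z_l,Z_j).\end{array}$$
Its first and last maps are given by multiplication by $\xi_j$. By (1), the first is surjective and the last is injective. So $\Ext^1_A(Z_l,W_j)=0$. Similarly, the map $\Hom_A(Z_j,Z_l)\to\Ext^1_A(Z_{j+1},Z_l)$ is surjective and $\Ext^1_A(Z_j,Z_l)\to\Ext^2_A(Z_{j+1},Z_l)$ is injective, whence $\Ext^1_A(W_j,Z_l)=0$.

(3) Since $\mu X_i<\mu V_n$ for all $i$, the graded spaces $\Ext^*_A(Z_l,V_n\otimes V_n)$ and $\Ext^*_A(V_n\otimes V_n,Z_l)$ are concentrated in degrees $0$ and $2$, respectively. This proves the lemma.

\begin{Prop}\label{unbalanced}
The subcategory $\cC_+=\add\{Z_j,\,W_j,\,V_n\otimes V_n\mid j\ge 0,\ n\ge 1\}$ of $\md A$ is functorially finite and closed under extensions. Its indecomposable Ext-injective modules are the $W_j$ and the $V_n\otimes V_n$. Its indecomposable Ext-projective modules are these together with $Z_0$.
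\end{Prop}

\noindent{\it Proof.} Every $U_n\otimes U_n$ occurs among the $Z_j$. For a fixed $n$, almost all the $X_i$ and $Y_i$ have slopes between $\mu U_{n+1}$ and $\mu V_{n+1}$, and hence, lie in $\cH_{J_n}$. By Proposition \ref{criterion}, $\cC_+$ is functorially finite.

Put $\cC_0=\add\{W_j,V_n\otimes V_n\mid j\ge 0,\ n\ge 1\}$. In view of Lemmas \ref{gap} and \ref{Yoneda} and the sequences $\xi_j$, we have $\Ext^1_A(\cC_0,\cC_+)=0=\Ext^1_A(\cC_+,\cC_0)$. Consider modules
$$C=C_0\oplus{\textstyle\bigoplus}_jZ_j^{a_j}\quad\mbox{and}\quad C'=C'_0\oplus{\textstyle\bigoplus}_jZ_j^{b_j},\quad\mbox{where }C_0,C'_0\in\cC_0.$$
By Lemma \ref{Yoneda}(1), an element of $\Ext^1_A(C,C')$ is a family of linear maps $k^{a_{j+1}}\to k^{b_j}$. This is a representation of the separated quiver of $\cdots\to 2\to 1\to 0$, which is a disjoint union of single arrows. Using automorphisms of $C$ and $C'$, we may therefore bring all these maps simultaneously into diagonal form with entries $0$ and $1$. The extension then becomes a direct sum of copies of the $\xi_j$ and a split sequence, so that its middle term lies in $\cC_+$.

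Finally, Lemma \ref{Yoneda}(1) shows that no $Z_j$ is Ext-injective, and that $Z_j$ is Ext-projective exactly when $j=0$. This proves the proposition.

\medskip

It remains to make the algebra small; compare \cite{NRS}.

\begin{Lemma}\label{three}
Let $R$ be a non-zero algebra. There exists an algebra $\La$ with three simple modules, radical cubed zero and global dimension at most two, together with an exact fully faithful functor $\md R\to\md\La$ whose essential image is functorially finite and closed under extensions.
\end{Lemma}

\noindent{\it Proof.} Consider the subalgebra
$$\La=\begin{pmatrix}k&0&0\\R&k&0\\R&R&k\end{pmatrix}$$
of ${\rm M}_3(R)$. Its quiver has three vertices and no oriented cycle, which gives the bounds on its Loewy length and global dimension. A $\La$-module consists of vector spaces $M_1,M_2,M_3$ and linear maps $\alpha_r:M_1\to M_2$ and $\beta_r:M_2\to M_3$, depending linearly on $r\in R$, such that $\beta_s\alpha_r=\beta_1\alpha_{sr}$.

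The Morita equivalence $\md R\cong\md{\rm M}_3(R)$ followed by restriction sends $N$ to the module with $M_1=M_2=M_3=N$, where $\alpha_r$ and $\beta_r$ are the multiplication by $r$. This functor is exact and fully faithful. Its essential image consists of the modules for which $\alpha_1$ and $\beta_1$ are bijective, and hence, it is closed under extensions. It is functorially finite by Subsection 1.1. This proves the lemma.

\medskip

Our last result should be read against Theorem \ref{rsz}.

\begin{Theo}\label{Main-3}
Let $p,q\ge 0$ be integers. There exist a $k$-algebra $\La$ with three simple modules, radical cubed zero and global dimension two, and a functorially finite and extension-closed subcategory of $\md\La$ which contains
\begin{enumerate}[$(1)$]
\item infinitely many indecomposable modules that are both Ext-projective and Ext-injective$\,;$
\item exactly $p$ indecomposable modules that are Ext-projective but not Ext-injective$\,;$
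\item exactly $q$ indecomposable modules that are Ext-injective but not Ext-projective.
\end{enumerate}
\end{Theo}

\noindent{\it Proof.} Let $\cC$ be the subcategory of $\md A$ given by Theorem \ref{Main-1} for $d=2$, and let $R$ be the direct product of $p+1$ copies of $A$ and $q$ copies of $A^{\rm op}$. The duality $D$ interchanges Ext-projective and Ext-injective modules. By Proposition \ref{unbalanced}, the subcategory $\cC\times(\cC_+)^p\times(D\cC_+)^q$ of $\md R$ is therefore functorially finite, closed under extensions, and satisfies (1), (2) and (3). The functor in Lemma \ref{three} induces isomorphisms on first extension groups, since its essential image is closed under extensions. It thus carries this subcategory to a subcategory of $\md\La$ with the same properties. In view of (1) and Subsection 1.3, $\La$ is not hereditary, and hence, its global dimension is two. This proves the theorem.

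\medskip

\noindent{\sc Remark.} Neither the Loewy length nor the global dimension in Theorem \ref{Main-3} can be lowered; see Theorem \ref{rsz} and Subsection 1.3, respectively.

\end{document}
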